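# Oritatami Co-Transcriptional Folding Is Not Intrinsically Universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an oritatami system, a molecule folds while it is transcribed: each new bead is placed so as to maximise the number of bonds that the next $\delta$ beads can make. Delay $\delta=3$ is known to suffice for Turing universality. We prove that no delay suffices to reproduce the folding process itself. For every $\delta\ge1$, there is a periodic system of delay $\delta+1$ whose folding paths cannot be followed, at any scale and within any bounded error, by a system of delay at most $\delta$. This holds whatever the bead types, rule, transcript and input encoding of the simulator. The delay hierarchy is thus strict at every level, and there is no intrinsically universal oritatami system.

The proof combines a topological lower bound with a small design toolbox that works at every delay and can be checked by hand. The same lower bound shows that the radius hierarchy of planar turedos is strict under liberal simulation, whereas it is known to collapse in dimension three.

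## 1 Introduction

The oritatami model [1] describes a molecule that folds during its own synthesis, as RNA does in nature and in RNA origami [3]. Geary, Meunier, Schabanel and Seki [2] proved that a single oritatami system can simulate every Turing machine. This settles what folding can compute. It leaves open whether a single system can imitate how every other system *grows*, up to a change of scale. That property is called *intrinsic universality*.

**In oritatami,** a sequence of beads is laid along a self-avoiding path in the triangular lattice. The last $\delta$ beads produced are still mobile, and the oldest of them settles where the group can make the most bonds. The *delay* $\delta$ models the speed of transcription relative to folding.

**Previous work** suggests that a small delay might be enough for everything.

- The universal system of [2] has delay 3. Oritatami systems also simulate one-dimensional cellular automata intrinsically [4].
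- Pchelina, Schabanel, Seki and Theyssier [5] introduced *turedos*, which are self-avoiding Turing machines in the plane. They showed that one rule of delay 3 simulates all turedos of lookup radius 1.
- Demaine et al. [7] found finite shapes that require a large delay at scale 1. They also showed that this effect disappears under rescaling: at scale 3, delay 1 folds every finite shape.
- Nalin and Theyssier [6] studied intrinsic universality for turedos. Under their most permissive notion, *liberal* simulation, one turedo of radius 1 simulates all others in dimension 3. In the plane they separate radius 2 from radius 1. Their results leave undecided the higher radii, and with them the existence of a universal planar turedo or oritatami system.

In tile assembly, the abstract model is intrinsically universal [8], while its non-cooperative and two-handed variants are not [9, 10].

**Main result.** We show that every additional unit of delay yields foldings that no smaller delay can imitate, at any scale. Hence oritatami is not intrinsically universal. We prove the same for the radius of planar turedos.

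**Proving a bound against all simulators.** A molecule of delay $d$ can react to an obstacle while leaving $d-1$ free sites between itself and the obstacle. We build a system that does so and then threads itself $d-1$ times through this gap. A simulator cannot count long distances in empty space, so it must also detect the obstacle. Doing so at delay $\delta$ leaves a gap of at most $\delta-1$ sites, and rescaling does not widen it. The gap completes a closed curve that the simulator can then cross at most $\delta-1$ times.

The idea of closing a Jordan curve at the moment of reading comes from the radius-1 lower bound of [6], which bounds the information that crosses the curve. We count the strands that cross it instead. Our pigeonhole step is in the spirit of the pumping arguments of tile assembly [9]. Most of the work lies in realising the experiment by an actual folding, at every delay, with no site of the gap wasted.

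## 2 Definitions and main results

### 2.1 Oritatami systems

We use the model of [2]. The triangular lattice $\mathbb T$ has vertex set $\mathbb Z^2$ and steps $\pm(1,0),\pm(1,1),\pm(0,1)$. We draw $(x,y)$ at the point $(x-y/2,\ y\sqrt3/2)$. We call $x-y/2$ its *abscissa* and $y$ its *row*. The origin is $O$, and $u_\theta$ is the unit vector at angle $\theta$ degrees.

An *oritatami system* $\mathcal O=(p,\heartsuit,\delta)$ consists of an infinite *transcript* $p$ over a finite set of bead types, a symmetric *attraction rule* $\heartsuit$ on these types, and a *delay* $\delta\ge1$. It is *periodic* if $p$ is periodic. Its input is a *seed*, that is, a finite self-avoiding path of beads. Two non-consecutive beads form a *bond* if they are adjacent and their types attract.

**Dynamics.** The last bead placed is the *head*, and the next $\delta$ beads of $p$ are *nascent*. An *elongation* places the nascent beads on a self-avoiding continuation of the current path. Its *score* is the number of bonds that nascent beads make with beads preceding them. In one step, the first nascent bead is fixed at the first site of some elongation of maximum score. Such a site is a *legal* choice.

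A *run* $c_0,c_1,\dots$ lists the successive sites of the head, starting with the last bead of the seed. The system is *deterministic* from a seed if it has only one run from that seed.

### 2.2 Simulation

Since our results are negative, we ask as little as possible of a simulator.

**Definition 1.** $\mathcal O'$ *simulates* $\mathcal O$ if there are an invertible linear map $\Lambda$ of the plane and a constant $f$ with the following property. For every seed $\sigma$ from which $\mathcal O$ folds deterministically into an infinite path $c$, there is a seed $\sigma'$ such that:

- **(S1)** every point of $\Lambda\sigma'$ is within distance $f$ of $\sigma$;
- **(S2)** for every run $c'$ of $\mathcal O'$ from $\sigma'$, there are times $0=\tau_0\le\tau_1\le\cdots$ such that $\Lambda c'_i$ is within distance $f$ of $c_t$ whenever $\tau_t\le i\le\tau_{t+1}$.

The simulator only has to follow the path approximately, and it need not represent bead types. It may be nondeterministic, and its transcript need not be periodic. Its seed may depend on $\sigma$ in a non-local or even uncomputable way.

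A simulation by blocks of fixed size, taking a bounded number of steps per simulated step, satisfies (S1) and (S2). In particular, so does liberal simulation [6]. As in [6], the scale may depend on the simulated system but not on its input.

### 2.3 Main results

**Theorem 2 (Main result).** *For every $\delta\ge1$, there is a periodic oritatami system of delay $\delta+1$ that is not simulated by any oritatami system of delay at most $\delta$.*

**Corollary 3.** *There is no intrinsically universal oritatami system. More strongly, no rule and delay can simulate all periodic systems, even if the transcript may be chosen according to the simulated system.*

For instance, the delay-3 rules of [2] and [5] cannot simulate our system of delay 4, whatever transcript they are given.

**Theorem 4.** *For every $r\ge1$, there is a planar turedo of radius $r+1$ that is not liberally simulated by any planar turedo of radius $r$. In particular, no planar turedo simulates all planar turedos.*

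The case $r=1$ of Theorem 4 is due to [6].

### 2.4 Basic design tool: pivots and ribbons

Fix the delay $d\ge2$ of the system to be built. A *plan* is an infinite self-avoiding path extending a seed, in which each transcript bead is given a set of *partners*. Partners are earlier beads other than the predecessor.

A rule is *faithful* to a plan if each transcript bead attracts its partners and attracts no other earlier bead, its predecessor aside, that the plan puts within lattice distance $2d+1$ of it. Suppose the folding has followed the plan so far. Then the actual site and the planned site of a nascent bead are both within distance $d$ of the head. So under a faithful rule, a nascent bead can bond with an earlier bead only if that bead is one of its partners.

A step is *forced* if, when all earlier beads follow the plan, the planned site is the only legal choice. If all steps are forced, the system folds deterministically into the plan.

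A bead is *pivoted* if it has exactly one partner, its *pivot*, and its planned site is the only common neighbour of its predecessor and its pivot that is not taken by an earlier bead. This is close to the tight routings of [7].

**Lemma 5.** *A step in which all nascent beads are pivoted is forced.*

*Proof.* Each nascent bead makes at most one bond, and makes one in the plan. The first bead makes none at any other site. ∎

A *ribbon with heading $\theta$* is a path whose steps alternate between $u_{\theta+60}$ and $u_{\theta-60}$. It fills two adjacent lattice lines. Bead $i$ of a ribbon has pivot $i-2$, because the other common neighbour of beads $i-1$ and $i-2$ is taken by bead $i-3$. Ribbons therefore travel through empty space at every delay.

## 3 The crossing experiment: one family of foldings is enough

**Lemma 6 (Key lemma).** *For every $d\ge2$, there are a periodic system $\mathcal O_d$ of delay $d$, a constant $C$, numbers $\rho_n\to\infty$ and seeds $\sigma_n$ with the following properties. Put $a_n=\rho_nu_{60}$ and*

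$$z_1=\tfrac{\rho_n}{2}u_0,\qquad z_2=\tfrac{\rho_n}{2}u_{180},\qquad z_j=\tfrac{\rho_n}{2}u_{300}\ \ (j\ge3\text{ odd}),\qquad z_j=\tfrac{\rho_n}{2}u_{240}\ \ (j\ge4\text{ even}).$$

1. *Every bead of $\sigma_n$ is at distance at least $\rho_n-C$ from $O$, or within $C$ of the half-line from $O$ at angle $270$.*
2. *From $\sigma_n$, the system folds deterministically into an infinite path. Initially the head stays within $C$ of a point that travels along the polygonal line $a_n,O,z_1$ without turning back.*
3. *The head then passes within $C$ of $z_2,\dots,z_d$, in this order.*

We first derive Theorem 2 from this lemma. The next statement measures the gap that a folding leaves when it reacts to its seed.

**Lemma 7.** *Let a system of delay $\delta$ have placed at least one transcript bead after a seed $\sigma'$, and suppose it can continue. Let $v$ be a site that would be a legal choice if $\sigma'$ were erased, but is not legal in the presence of $\sigma'$. Then, either now or after the next step, some lattice path joins the head to a bead of $\sigma'$ and has at most $\delta-1$ interior vertices, all free.*

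*Proof.* Let $\eta'$ be an elongation that starts at $v$ and is optimal without the seed. If $\eta'$ meets the seed, follow it from the head to its first seed site. This is the required path.

Otherwise $\eta'$ is also an elongation in the presence of the seed. Let $\eta$ be the optimal elongation used in the next step. Suppose that no bead of $\eta$ is adjacent to the seed. Writing $S$ and $S_0$ for the scores with and without the seed, we get

$$S(\eta')\ge S_0(\eta')\ge S_0(\eta)=S(\eta).$$

Then $v$ is legal, a contradiction. So some bead of $\eta$ is adjacent to the seed. After the step, the head is the first bead of $\eta$, and the remaining $\delta-1$ sites of $\eta$ supply the path. ∎

We call such a path a *link*.

*Proof of Theorem 2.* Suppose that $\mathcal O'$, of delay $\delta$, simulates $\mathcal O_d$. We show that $\delta\ge d$. Identify the lattice of $\mathcal O'$ with its image under $\Lambda$, and let $\lambda$ be its greatest edge length. Let $\sigma'_n$ be the seed that encodes $\sigma_n$. Throughout, $n$ is large, and $O(1)$ denotes a quantity bounded independently of $n$.

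**The free run.** Fix $A>3(C+f)+\lambda(\delta+1)$. For each $n$, follow any run from $\sigma'_n$ until its head is first at distance more than $A$ from $a_n$. Up to translation, the transcript beads placed so far form one of finitely many paths. Keeping infinitely many $n$, we may assume that they always form the same path $K$. In particular, the same number of beads has been transcribed for all these $n$.

Erase the seed and continue folding from $K$, breaking ties by a fixed order on the six directions. Call this the *free run*. Up to translation, it does not depend on $n$.

Now restore the seed. Extend the actual run by copying the free run as long as its choices are legal, and by any legal choices afterwards. The first step at which the free choice is illegal is the *split*. By Lemma 7, at a split the head is within $\lambda(\delta+1)$ of $\sigma'_n$.

**The split occurs near $O$.** By (S2) and item 2, the simulator's head stays within $C+f$ of a point that travels along the line $a_n,O,z_1$. When $K$ is complete, this point is already at distance at least $A-C-f$ from $a_n$. By (S1) and item 1, a point of this line at distance at least $s$ from both $a_n$ and $O$ is at distance at least $\min(s,\rho_n/2)-C-f$ from $\sigma'_n$. By the choice of $A$, a split before the visit to $z_1$ can therefore only occur within $O(1)$ of $O$.

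So the actual run agrees with the free run until it comes within $O(1)$ of $O$. The number of steps this takes tends to infinity with $n$. It follows that the whole free run is infinite and stays within $O(1)$ of the line through $a_n$ and $O$.

The distance from $z_1$ to this line is $\rho_n\sqrt3/4$. Hence, for large $n$, a split does occur before the visit to $z_1$, and it occurs within $O(1)$ of $O$.

**The closed curve.** Lemma 7 gives a link from the head to a seed bead $q$. Let $\Gamma$ be the simple closed curve that follows the seed from $q$ to its last bead, then the transcript up to the head, then the link.

Consider the circle of radius $\rho_n/2$ about $O$, slightly perturbed so that it is transverse to $\Gamma$.

- The link does not meet the circle.
- The seed part of $\Gamma$ meets it only within $O(1)$ of the point at angle $270$.
- The transcript part meets it only within $O(1)$ of the point at angle $60$. This part starts outside the circle and ends inside, so it crosses an odd number of times.

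Hence the points of the circle at angles $300$ and $0$ lie on one side of $\Gamma$, and those at angles $180$ and $240$ lie on the other. For large $n$, the discs of radius $C+f$ around these four points miss $\Gamma$.

**Counting crossings.** The simulator later visits the discs around $z_1,\dots,z_d$ in this order. It thus changes sides of $\Gamma$ at least $d-1$ times. Lattice edges meet only at vertices, so each change uses a vertex of $\Gamma$. The only free vertices of $\Gamma$ are the interior vertices of the link, and each can be used once. Therefore $d-1\le\delta-1$. ∎

Sections 4 and 5 prove Lemma 6.

## 4 Design toolbox

We need a gadget that reacts to an obstacle without approaching it, and a gadget that steers a ribbon and thins it to a single strand. In this section the rule is assumed to be faithful. Each gadget may be used in any position and orientation, including mirrored. Distinct gadgets are separated along the transcript by ribbons of more than $d$ beads.

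### 4.1 The antenna: sensing from afar

Put $\varepsilon=1$ if $d=2$ and $\varepsilon=0$ otherwise, and let $m=d-\varepsilon$. A ribbon with heading $240$ arrives through the sites $(1-d,4),(-d,4),(-d,3),(-d-1,3)$. It is followed by the *body* of the antenna, all of whose beads are pivoted:

| Beads, in order | Their pivots |
|---|---|
| $(-d-1,2),\ (-d,2)$ | $(-d,3),\ (-d,3)$ |
| $(x,3),\ (x,2)$ for $x=1-d,\dots,m-1$ | $(x-1,3),\ (x-1,2)$ |
| $(m,3),\ (m,4),\ (m+1,4),\ (m+1,3)$ | $(m-1,3),\ (m-1,3),\ (m,3),\ (m,3)$ |
| $(m+2,4),\ (m+2,3),\ (m+1,2),\ (m,2)$ | $(m+1,4),\ (m+1,3),\ (m+1,3),\ (m+1,3)$ |
| $(x,1)$ for $x=m-1,\dots,0$ | $(x,2)$ |

The body ends at $h=(0,1)$. Let $z=(-\varepsilon d,\,1-d)$, which lies $d$ steps from $h$ along a lattice line. The *baits* are two seed beads, which may be present or absent, at the two neighbours of $z$ in row $-d$.

The body is followed by beads $s_1,\dots,s_{d+1}$ and then by a ribbon. The partners of the $s_k$ are as follows.

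- The bead $s_1$ has the partner $(0,2)$.
- The bead $s_d$ has the two baits as partners, if they are present.
- The bead $s_{d+1}$ has five partners. Three of them, $(m-1,1),(m,2),(m+1,2)$, are adjacent to the site $N=(m,1)$. The other two, $(-d-1,2),(-d,2)$, are adjacent to the site $N'=(-d-1,1)$.
- The other $s_k$ have no partner.

There are two plans.

- **Idle** (no baits). Here $s_k=(-k,1)$ for all $k$, so $s_{d+1}=N'$. The ribbon resumes at $(-d-1,0)$ with its former heading $240$.
- **Triggered** (baits present). Here $s_k=(k-1-\varepsilon,0)$ for $k\le d$, and $s_{d+1}=N$. The ribbon resumes at $(m,0)$ with heading $0$, in rows $0$ and $1$.

```
row  4      r   r                   14  15  17
row  3    r   r   3   5   7   9   11  13  16  18
row  2      1   2   4   6   8   10  12  20  19
row  1        N'  .   .   .   h   22  21  N   r
row  0                          s   s   s   r   r
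row -1                            :
row -2                              z
row -3                            b   b
```

*Figure 1. The triggered antenna for $d=3$. Body beads are numbered in order, r marks ribbon beads, s marks $s_1,s_2,s_3$, and b marks the baits. The dots in row 1 are the idle sites of $s_1,s_2,s_3$.*

The baits pull $s_1$ down by one row. At the next step, a stronger attraction draws the molecule away from them.

**Lemma 8.** *Every step with a nascent antenna bead is forced. In the triggered case we assume that the idle sites of the $s_k$, and the segment from $h$ to $z$ apart from $h$, are free beforehand.*

*Proof.* Suppose first that the first nascent bead precedes $s_1$. It is pivoted, and $s_d$ is not yet nascent. Every nascent bead has at most one partner, and the idle plan realises all these bonds. The argument of Lemma 5 applies.

Suppose next that the nascent beads are $s_1,\dots,s_d$. The bead $s_1$ makes a bond exactly when it is at $(-1,1)$. This settles the idle case. To touch a bait, $s_d$ must reach row $1-d$, so every step must descend, which excludes $s_1=(-1,1)$. The score is thus 2 if $s_d=z$, and at most 1 otherwise. The only path of $d$ steps from $h$ to $z$ is the segment, whose first site is $(-\varepsilon,0)$. This settles the triggered case.

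Finally, let the first nascent bead be $s_k$ with $2\le k\le d+1$. Then $s_{d+1}$ is nascent, and the nascent beads after it make their maximum of one bond each in the plan. The only free sites adjacent to two partners of $s_{d+1}$ are $N$ and $N'$. So $s_{d+1}$ makes three bonds at $N$, two at $N'$, and at most one elsewhere.

*Idle case.* The site $N$ cannot be reached from $s_1=(-1,1)$ in $d$ steps. Indeed, its distance is $m+1\ge d$, and the unique shortest path is blocked by $h$. The site $N'$ is reached in $d$ steps only along row 1. A misplaced $s_k$ therefore loses at least one bond.

*Triggered case.* A path of $d$ steps from $s_1=(-\varepsilon,0)$ to $N$ consists of $d-1$ steps $(1,0)$ and one step $(1,1)$. The latter must come last, because the body occupies $(0,1),\dots,(m-1,1)$. So if $s_k$ is misplaced, $s_{d+1}$ makes at most two bonds instead of three.

It remains to rule out a compensation from the baits. If a nascent $s_d$ touches a bait, then $s_{d+1}$ lies in a row at most $2-d\le0$ and makes at most one bond. If $s_d$ touches both baits, then $s_d=z$ and $s_{d+1}$ makes no bond. For $d\ge3$ this is because it lies below row 0. For $d=2$, its only free site in row 0 is $(-2,0)$, which is adjacent to no partner. In all cases $s_d$ and $s_{d+1}$ together make at most two bonds. ∎

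### 4.2 Slides: steering and thinning a ribbon

Like the glider/switchback sequence of [2], a ribbon can be made to change shape next to a suitable environment.

In a *straight slide*, a ribbon with heading $300$ arrives through $(a,2),(a+1,2)$, and beads $a,\dots,b$ are planned at $(a,1),\dots,(b,1)$. Earlier beads form a *wall* in rows $0$ and $-1$. Bead $i$ of the slide keeps the partner $i-2$ and receives two *wall partners*, $(i-1,0)$ and $(i,0)$. Their other common neighbour, in row $-1$, is required to be occupied. The ribbon resumes at $(b,2)$ with heading $60$, so a straight slide turns it by $120^\circ$.

In a *bent slide*, the slide and its wall turn once by $60^\circ$, towards the side away from the wall. Each bead again has two adjacent wall partners, whose only free common neighbour is its planned site. A bent slide reverses the heading of the ribbon. We require every straight part of a slide to contain at least $d+3$ beads.

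In the plan, beads $a$ and $a+1$ make three bonds, and the other slide beads make two. Away from its planned site, a slide bead makes at most one wall bond, hence at most two bonds in all.

**Lemma 9.** *Every step with a nascent slide bead is forced.*

*Proof.* Let $t$ be the first nascent bead, and consider an elongation that misplaces it. Nascent ribbon beads cannot make more bonds than they do in the plan.

*Case $t\le a$.* The nascent slide beads belong to the first straight part. Suppose that slide beads $i$ and $i'\ge i+2$ are both at their planned sites. Then the elongation is straight between them, so $i'$ is not adjacent to $i'-2$. Hence at most two slide beads make three bonds, and the slide beads together score no more than in the plan.

If $t<a$, bead $t$ loses its bond, and we are done. If $t=a$, it loses its bond with $a-2$ and at least one wall bond. The score is then at most $1+2(d-1)+2=2d+1$, against $2d+2$ in the plan.

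*Case $a<t\le b$.* No free neighbour of the head, other than the planned site, is adjacent to a wall partner of $t$. So $t$ makes at most one bond instead of at least two.

The planned slide is a shortest path in $\mathbb T$, even when it is bent. So if a later slide bead $i$ is at its planned site, the elongation from the head to $i$ is a shortest path, and $i$ is not adjacent to $i-2$. Every later slide bead thus makes at most two bonds, and none recovers the loss. ∎

### 4.3 The hook: extending a wall

A triggered antenna and its outgoing ribbon fill row 0 for $x\ge-\varepsilon$. We need a flat wall on both sides of the baits. To obtain it, we run a slide westwards in row $-1$, under row 0, and end it in a special way. We use the coordinates of Section 4.1.

The last two ordinary beads of this slide are $g_0=(1-\varepsilon,-1)$ and $g_1=(-\varepsilon,-1)$. They are followed by

$$g_2=(-1-\varepsilon,-1),\qquad g_3=(-1-\varepsilon,0),$$

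and then by a ribbon with heading $180$ in rows $-1$ and $0$. As usual, $g_0$ is a partner of $g_2$, and $g_1$ is a partner of $g_3$. The wall partners are:

- for $d\ge3$: the bead $(0,0)$ for $g_2$, and the beads $(0,0)$ and $(0,1)$ for $g_3$;
- for $d=2$: the bead $(-1,0)$ and both baits for $g_2$, and the bead $(-1,0)$ for $g_3$.

**Lemma 10.** *Every step in which $g_2$ or $g_3$ is nascent is forced.*

*Proof.* Consider an elongation that misplaces the first nascent bead $t$.

*Let $d\ge3$.* In the plan, $g_2$ makes one bond and $g_3$ makes two.

Suppose that $t$ precedes $g_2$. As in Lemma 9, it loses at least one bond. Only a westward step lowers the abscissa by as much as 1. So all nascent beads up to $g_2$ have larger abscissa than planned. This also keeps $g_3$ from its site, because no free neighbour of $(-1,0)$ has larger abscissa than $(-1,-1)$. Each of these beads therefore makes at most two bonds, and only $g_2$ can gain a bond over the plan.

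To gain one, $g_2$ must be at $(0,-1)$ and adjacent to $g_0$. By the abscissa bound, $g_0$ is then at its planned site. So $t=g_1$ is at $(0,-2)$, where it loses two bonds. The total is still below the plan.

If $t=g_2$, it is at $(0,-2)$ or $(-1,-2)$. In the first case it makes one bond, and $g_3$ cannot touch a wall partner. In the second case it makes none, and $g_3$ makes at most two. Either way they score at most 2 instead of 3.

If $t=g_3$, it touches no wall partner and scores at most 1 instead of 2.

*Let $d=2$.* There are three steps to check.

- If $t=g_1$, the score is at most $1+3$, against $2+3$ in the plan.
- If $t=g_2$, its only other possible site is $(-1,-2)$. The score is at most $2+1$, against $3+1$.
- If $t=g_3$, its only other possible site is $(-3,-1)$. The score is at most $0+1$, against $1+1$. ∎

## 5 Correctness of the folding: proof of the Key lemma

Choose $D$ large compared with $d$, and then $R$ large compared with $dD$. We first draw one finite experiment and give each of its beads its own type. We then enlarge it by inserting whole periods of the transcript. Positions described as approximate are correct within $O(d)$.

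### 5.1 The skeleton

The *skeleton* is the following finite path. Its *lane $j$*, for $1\le j\le d-1$, is a slide in row $-j$.

1. **Approach.** A ribbon with heading $240$ runs from about $Ru_{60}$ to a triggered antenna placed as in Section 4.1. It leaves with heading $0$.
2. **Right triangle.** The ribbon runs for a length of about $R$. Two straight slides of length $O(d)$, separated by a long ribbon, turn it to heading $240$ and then to heading $120$. They are placed so that it reaches row $-1$ at abscissa about $(d-1)D$.
3. **Lane 1.** It slides westwards under row 0, makes the hook, and leaves with heading $180$.
4. **Left triangle** (if $d\ge3$). The ribbon runs for a length of about $R$. Two straight slides of length $O(d)$ turn it to heading $300$ and then to heading $60$, so that it reaches row $-2$ at abscissa about $-(d-2)D$.
5. **Lanes $j=2,\dots,d-1$.** Lane $j$ runs between abscissas about $-(d-j)D$ and $(d-j)D$, eastwards if $j$ is even and westwards if $j$ is odd. It leaves as a ribbon with heading $300$ or $240$ respectively. If $j<d-1$, this ribbon makes a *hairpin*: after a length of about $R$, a bent slide sends it back on a parallel line, to the start of lane $j+1$.
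6. **Exit.** The ribbon that leaves the last lane stops after a length of about $R$.

These pieces can be fitted together. A slide may begin at any ribbon step that has its direction, and adding one bead to a slide shifts the outgoing ribbon by one lattice line.

The wall of lane $j$ consists of the two rows above it. These rows are already filled along the whole lane. For lane 1, they are filled by the antenna and its outgoing ribbon. After the hook, rows $0$ and $-1$ are filled on both sides of the antenna, and each later lane is shorter than the previous one. The lanes use exactly the rows $-1,\dots,1-d$ that separate the antenna from the baits.

The walls of the slides in the triangles and hairpins will belong to the seed. Each lies on the outer side of its turn, at distance $R+O(dD)$ from $O$. On each side, the long ribbons attached to the lanes from below are parallel and spaced about $D$ apart along the rows. They move away from the half-line at angle $270$. The skeleton is therefore self-avoiding.

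### 5.2 The transcript and the rule

Number the skeleton beads $0,\dots,T-1$, and choose $P>3T$. The transcript is $(0,1,\dots,P-1)^\infty$, so the skeleton beads have distinct types. Each bait and each bead of a seed wall receives a private type. One further type is *neutral* and attracts nothing.

The rule consists of the following pairs.

- **Short pairs.** Each type in the antenna attracts the types of its partners among the transcript beads. Every other type $i$ attracts $i-2 \bmod P$. The cyclic difference within a short pair is $O(d)$.
- **Lane pairs.** Each lane bead, including $g_2$ and $g_3$, attracts the types of its wall partners in the skeleton. A triangle or hairpin is folded between a lane and its wall. So the cyclic difference within a lane pair is at least $R$.
- **Seed pairs.** The baits and the beads of the seed walls attract the types of the beads of which they are partners.

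### 5.3 Stretching the skeleton

A *flight* is the path planned for the transcript in empty space: a ribbon, interrupted once per period by an idle antenna.

An idle antenna preserves the heading and shifts the ribbon sideways by $O(d)$. The isometry that carries one period of a flight to the next is thus either a translation, or a glide reflection with axis parallel to the heading. Increasing $P$ by one exchanges these two cases. We choose $P$ so that it is a glide reflection.

Two periods of a flight with heading $\theta$ then translate it by $\ell u_\theta$, for a fixed $\ell>0$. The whole flight stays within $O(d)$ of one line, and beads of a flight at distance $O(d)$ from each other have indices differing by $O(d)$.

For $n\ge1$, insert $2n$ periods of flight in the middle of every long ribbon of the skeleton except the last one. Extend the last one by an infinite flight. Keep the triggered antenna fixed. Call the inserted and appended beads *new*, and the skeleton beads *old*.

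The insertions preserve the types of the old beads. They also leave every lane in place, since

$$u_0+u_{240}+u_{120}=0,\qquad u_{180}+u_{300}+u_{60}=0,\qquad u_\theta+u_{\theta+180}=0.$$

The start of the path and the seed walls move outwards by $n\ell$. We obtain the same figure with $R$ replaced by $\rho_n=R+n\ell$ and with flights in place of the long ribbons. This is the plan for $\sigma_n$.

### 5.4 The seed

The seed must contain the walls and the baits. It must end with three beads that extend the initial ribbon backwards. Give the last two of these the types $P-2$ and $P-1$, and make the third neutral. We connect all these pieces with neutral beads.

Draw a circle of radius $2\rho_n$ about $O$, and cut an opening where the final infinite flight passes through it. Draw a spoke from the remaining arc to each seed wall and to the start of the path, each parallel to the flight that leads to or from $O$ there. Draw one more spoke, at angle $270$, up to the baits. Since the walls lie on the outer sides of the turns, the resulting tree avoids the plan.

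Follow the outline of this tree, running along the two rows of each wall and through the two baits. Cut the outline open at the start of the path. This gives a self-avoiding path $\sigma_n$ that satisfies item 1 of Lemma 6, with $C$ independent of $n$. The neutral beads avoid the plan and the sites required to be free in Lemma 8. They can therefore only remove competing elongations.

### 5.5 The rule is faithful

Every bead attracts its partners by construction. Consider a transcript bead and an earlier bead that the plan puts within distance $2d+1$ of each other.

Suppose that neither is new. Old beads have pairwise distinct types. Two old beads whose types form a short pair, but which are separated by an insertion, are too far apart to be the beads under consideration. So the two beads attract only if the earlier one is a partner of the later one.

Suppose that one of them is new. As $D$ and $R$ are large, a new bead is farther than $2d+1$ from the seed and from all parts of the path other than its own flight. So both beads lie on the same flight, and their indices differ by $O(d)$. Their types cannot form a lane pair or a seed pair. If they form a short pair, the earlier bead is a partner of the later one.

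The rule is thus faithful. By Lemmas 5, 8, 9 and 10, every step is forced, and the system folds deterministically into the plan.

The approach and the first side of the right triangle give item 2 of Lemma 6. The flight that leaves lane $j$ passes within a constant distance of $z_{j+1}$, which gives item 3. This completes the proofs of Lemma 6 and Theorem 2. ∎

## 6 The same obstruction for turedos

A planar turedo of radius $r$ [6] is a finite-state head on the square grid $\mathbb Z^2$. At each step it reads all cells within $\ell_1$-distance $r$, writes a letter on its current cell, and moves to a blank neighbour. Its seed is any finite pattern, possibly disconnected.

In a liberal simulation, the simulator's seed occupies the blocks of the simulated seed. Moreover, for some fixed $k$, its head after $kt$ steps lies in the block of the simulated head after $t$ steps. We use only these two facts. Since the seed need not be a barrier, the head must now draw the obstacle itself.

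*Proof of Theorem 4.* We define a turedo of radius $r+1$. Its states are the four directions and a state *probe*, in which it moves south. It always writes the same letter. It changes state, before moving, in two situations.

- If the neighbour at offset $v$ carries the *signpost* letter $(v,q)$, it takes state $q$.
- If it is in state *probe* and the cell $r+1$ steps to the south is not blank, it takes state *west*.

For large $n$, we place one signpost beside each corner of the following route, except at $(0,r+1)$. The head goes from $(-4n,0)$ to $(4n,0)$, then to $(4n,4n)$ and $(0,4n)$. It probes southwards and turns by itself at $(0,r+1)$. It goes to $(-n,r+1)$ and steps south.

It then makes $r$ passes. Pass $j$ runs in row $r+1-j$ between $x=-n$ and $x=2n+3j$, eastwards for odd $j$ and westwards for even $j$. After an eastward pass, the head climbs to height $2n$. If another pass follows, it then moves three cells east and descends to the next row. Between a westward pass and the next pass, it steps south.

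After probing, the head thus alternates $r$ times between the vicinity of $(-n,0)$ and that of $(2n,2n)$.

Suppose that a turedo of radius $r$ simulates this one, and measure distances after rescaling. Erase its seed and everything it wrote before the simulated head reached $(0,4n)$. As in Section 3, stop it when it has moved a large constant distance from this point. For infinitely many $n$, its state and its remaining writing are the same up to translation. They determine a common free run.

The actual run agrees with the free run until the head first sees an erased cell. Along the remainder of the probing segment, this can only happen within $O(1)$ of the origin. Letting $n$ grow shows that the free run stays within $O(1)$ of the vertical axis. The actual run must reach the vicinity of $(-n,0)$. So it does see an erased cell $q$, and it first does so within $O(1)$ of the origin.

All signposts are far from the origin. Hence $q$ was written by the simulator's head while it was following row 0. Let $\Gamma$ be the closed walk made of the trajectory from $q$ to the current head, followed by a shortest path back to $q$. That shortest path has at most $r-1$ interior cells.

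The walk $\Gamma$ follows the boundary of the square $[0,4n]^2$ within $O(1)$. Its winding number is therefore $\pm1$ near $(2n,2n)$ and $0$ near $(-n,0)$. The later trajectory must meet $\Gamma$ at least $r$ times. It can do so only at those $r-1$ interior cells, and only once at each. This is a contradiction. ∎

**Open questions.** The delay is unbounded across the systems of Theorem 2. We do not know whether, for each fixed $\delta$, a single rule of some larger delay simulates all systems of delay $\delta$. The analogous statement holds for temperature in two-handed tile assembly [10]. Our proof also uses seeds of growing size, and it compares folding paths. It does not decide whether the separation persists for a single seed, or when only limit shapes are compared.
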